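\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{rep}[1]{\renewcommand{\reptitle}{#1}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CDach}{\widehat{\mathbb{C}}}
\newcommand{\post}{\operatorname{post}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\wt}{{\tt w}}
\newcommand{\bt}{{\tt b}}
\providecommand{\abs}[1]{\lvert#1\rvert}

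\begin{document}

\title{Unmating without iterates,\\ finiteness and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meyer proved that if a postcritically finite rational map $f$ has the
whole sphere as its Julia set, then all high iterates of $f$ are
matings of polynomials, and that $f$ or $f^2$ is a mating when $f$ has
three postcritical points. We show that in the latter case $f$ itself
is a mating. In general the iterate cannot be dropped: we construct
infinitely many quadratic counterexamples. We also show that any such
$f$ can be unmated in at most finitely many ways, with a bound
depending only on the degree and the number of postcritical points.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The \emph{mating} construction of Douady and Hubbard \cite{Dou} glues
the filled Julia sets of two polynomials of the same degree by
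identifying points with opposite external angles. A map of the sphere
\emph{arises as a mating} if it is topologically conjugate to a map
obtained in this way. See \cite{Questions} for a survey.

Let $f$ be a postcritically finite rational map with Julia set
$\J(f)=\CDach$, or more generally an expanding Thurston map without
periodic critical points. Meyer \cite{Peano,Quotients} proved that
every sufficiently high iterate of $f$ arises as a mating. In
\cite[Theorem~7.3]{Unmating} he showed that $f$ or $f^2$ does if $f$ is
rational and $\#\post(f)=3$, and left open whether $f^2$ is ever
needed. His criterion, the existence of a \emph{pseudo-equator}, is
sufficient but not necessary \cite[Section~11]{Unmating}. Wilkerson
\cite{Wil} extended the method to further maps. The theory has recently
been connected with the zippers and CaTherine wheels of Calegari and
Loukidou \cite{CL}; the general existence theorem in that setting
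\cite{AHLZ} again requires an iterate. To our knowledge, no such $f$
was known not to be a mating.

\smallskip
We first remove the iterate in the case of three postcritical points.

\begin{rep}{Theorem~\ref{thm:three}}
Every postcritically finite rational map $f$ with $\J(f)=\CDach$ and
$\#\post(f)=3$ has a pseudo-equator and arises as a mating.
\end{rep}

Our main result is that it cannot be removed in general.

\begin{rep}{Theorem~\ref{thm:main}}
There are infinitely many pairwise non-conjugate postcritically finite
quadratic rational maps $f$ with $\J(f)=\CDach$ that do not arise as
matings.
\end{rep}

Hyperbolic maps that are not matings have been known since Wittner's
thesis \cite{Wit}. For a hyperbolic postcritically finite map there are
only finitely many pairs of polynomials to rule out. When
$\J(f)=\CDach$, many postcritical points of the polynomials may be glued
to one postcritical point of $f$, and there is no evident bound on the
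candidates. Jung \cite[Section~1]{Jung} points out that finiteness was
unknown even in degree two, and establishes it for special quadratic
families. We prove it in all degrees.

\begin{rep}{Theorem~\ref{thm:finite}}
Fix $d$ and $k$. There are only finitely many pairs of monic centered
polynomials of degree $d$ whose topological mating is conjugate to an
expanding Thurston map with no periodic critical points and at most $k$
postcritical points.
\end{rep}

It follows that among expanding Thurston maps the number three in
Theorem~\ref{thm:three} is optimal, in a strong sense.

\begin{rep}{Corollary~\ref{cor:four}}
For every $N$ there is an expanding Thurston map $f$ of degree $4$,
without periodic critical points and with $\#\post(f)=4$, such that none
of $f,f^2,\dots,f^N$ arises as a mating.
\end{rep}

The maps in this corollary are not rational. The rational maps in
Theorem~\ref{thm:main} are tunings of Wittner's example and have large
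postcritical sets.

\smallskip
Section~\ref{sec:three} contains the proof of Theorem~\ref{thm:three}
and is independent of the rest. In Section~\ref{sec:triples} we describe
an arbitrary unmating of $f$ as a modification of $f$ in finitely many
disks, together with an invariant curve. In Section~\ref{sec:crossings}
we bound the number of times this curve enters the disks. The bound is
applied in Section~\ref{sec:finite} to prove finiteness, and in
Section~\ref{sec:example} to construct the rational counterexamples.
Section~\ref{sec:open} lists what remains open.

\subsection{Notation}

We follow \cite{BM} for Thurston maps and \cite[Section~3]{Unmating} for
matings. In particular, polynomials to be mated are monic with connected
and locally connected Julia sets. They are not assumed to be
postcritically finite. The postcritical set of $f$ is $\post(f)$ and the
local degree at $x$ is $\deg_f(x)$. Edges of trees have length one. We
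use the basic facts on minimal position of curves, such as the bigon
criterion, from \cite[Chapter~1]{FM}.

\section{Three postcritical points}
\label{sec:three}

Let $f$ be rational with $\J(f)=\CDach$ and $\post(f)=\{p_0,p_1,p_2\}$.
Take an oriented Jordan curve $\CC$ passing through $p_0,p_1,p_2$ in
this order. Then $\CC^1=f^{-1}(\CC)$ is a connected graph with vertex
set $f^{-1}(\post(f))\supset\post(f)$. It cuts the sphere into $2\deg f$
triangles, the \emph{tiles}. Orient its edges by $f$. The boundary of
each tile is a directed cycle, and around a vertex $v$ there are
$2\deg_f(v)$ edges, alternately incoming and outgoing.

A \emph{connection} in the sense of \cite[Section~7]{Unmating} amounts
to a non-crossing pairing of the edges at each vertex. Such a pairing
matches incoming with outgoing edges, so a connection splits $\CC^1$
into directed \emph{circuits}. Two oriented Jordan curves that visit
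three points in the same cyclic order are isotopic rel.\ these points.
Meyer's criterion therefore takes the following form, in which the
selected passages are his markings.

\begin{theorem}[{\cite[Theorem~6.3, Lemmas~7.1 and~7.2]{Unmating}}]
\label{thm:criterion}
Suppose a connection has only one circuit, and that passages of this
circuit through $p_0,p_1,p_2$ can be selected which occur in this cyclic
order. Then $f$ has a pseudo-equator and arises as a mating.
\end{theorem}

We obtain the right order by prescribing a part of the circuit.

\begin{lemma}
\label{lem:extend}
Let $R$ be a simple directed path in $\CC^1$ with distinct endpoints.
There is a connection with only one circuit in which the edges of $R$
are traversed consecutively.
\end{lemma}

\begin{proof}
At an inner vertex of $R$ there is an even number of edges on either
side of $R$. So there are connections pairing consecutive edges of $R$.
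Choose one with the fewest circuits.

Let $e,e'$ be two edges of one tile, neither in $R$. As the tile is a
triangle, they are neighbors at some vertex. If they were on different
circuits, we could pair $e$ with $e'$ there, and their former partners
with each other. The new pairing is non-crossing, still respects $R$,
and merges two circuits. This contradicts our choice.

Thus the edges of a tile that are not in $R$ lie on one circuit. Since
$R$ does not separate the sphere, any two tiles are joined by a chain of
tiles in which neighbors share an edge not in $R$. Hence all edges not
in $R$ lie on one circuit. The circuit containing $R$ contains such an
edge, so it is the only one.
\end{proof}

\begin{theorem}
\label{thm:three}
Every postcritically finite rational map $f$ with $\J(f)=\CDach$ and
$\#\post(f)=3$ has a pseudo-equator and arises as a mating.
\end{theorem}

\begin{proof}
We claim that some simple directed path $R$ from $p_2$ to $p_0$ omits an
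edge at $p_1$. Directed paths from $p_2$ to $p_0$ exist, as $\CC^1$ is
connected and each edge lies on a directed cycle. If $p_1$ is critical,
any simple one will do.

Otherwise the only edges at $p_1$ are $u\to p_1\to v$. Each of the two
tiles at $p_1$ has a third edge $v\to u$. These edges are distinct,
because there are more than two tiles. Delete the three edges of one of
the two tiles. In-degree still equals out-degree at every vertex, so the
remaining edge $v\to u$ lies on a directed cycle of the remaining graph.
This gives a directed path from $u$ to $v$ avoiding $p_1$. Using it as a
detour and erasing loops proves the claim.

Apply Lemma~\ref{lem:extend}. The circuit follows $R$ from $p_2$ to
$p_0$, and then visits $p_1$ before returning to the start of $R$. So
Theorem~\ref{thm:criterion} applies.
\end{proof}

\section{Ray classes and disk systems}
\label{sec:triples}

\subsection{Postcritical ray classes}

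Let $f$ be an expanding Thurston map without periodic critical points
that is conjugate to the topological mating of $P_\wt,P_\bt$. Let $F$ be
their formal mating, acting on a sphere $\Sigma$ with equator $\EC$.
There is a continuous surjection $\pi\colon\Sigma\to S^2$ with
$\pi\circ F=f\circ\pi$ whose fibers $X_x=\pi^{-1}(x)$ are the ray
classes. We view a class as a graph. Its vertices are its points in the
filled Julia sets. Each edge consists of two external rays and crosses
$\EC$ once.

The fibers are connected, so preimages of connected sets under $\pi$ are
connected. In particular no fiber separates $\Sigma$. By Moore's theorem
in the form \cite[Theorem~2.5]{Unmating}, $\pi$ is a uniform limit of
homeomorphisms.

\begin{lemma}
\label{lem:classes}
Each $X_x$ is a component of $F^{-1}(X_{f(x)})$, and $F$ maps a
neighborhood of it with degree $\deg_f(x)$. For $p\in\post(f)$ the class
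$X_p$ is a finite tree. The map $F$ is a Thurston map without periodic
critical points, and $\pi(\post(F))=\post(f)$.
\end{lemma}

\begin{proof}
Let $U$ be a small open disk about $f(x)$, and $U'$ the component of
$f^{-1}(U)$ containing $x$. Then $F\colon\pi^{-1}(U')\to\pi^{-1}(U)$ is a
proper map between open disks. As $\pi$ has degree $\pm1$, this map has
degree $\deg_f(x)$. This proves the first statement. Shrinking $U$ shows
that $X_x$ contains a critical point if and only if $x$ is critical.

If $p$ has period $n$, then $F^n$ is therefore a homeomorphism of $X_p$.
On the compact set $X_p\cap\EC$ it is a locally expanding homeomorphism,
so this set is finite \cite[Lemma~18.8]{Milnor}. Taking preimages,
$X_p\cap\EC$ is finite for all $p\in\post(f)$. So $X_p$ is a finite
connected graph that does not separate, that is, a tree. The critical
orbits of $F$ consist of vertices, and the rest follows.
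\end{proof}

\subsection{Mating triples}

We will have to modify formal matings slightly, so we isolate the
properties that we use.

\begin{definition}
A \emph{mating triple} $(F,M,\EC)$ consists of a Thurston map $F$ of
degree $d$, a finite set $M\supset\post(F)$ with $F(M)\subset M$, and a
Jordan curve $\EC\subset S^2\setminus M$ with at least two points of $M$
on each side, such that $F^{-1}(\EC)=\EC$ and $F|_{\EC}$ is conjugate to
$z^d$ on the unit circle.
\end{definition}

The points of $M$ are called \emph{marked}. For a closed curve $\omega$
in $S^2\setminus M$, or a path in $S^2\setminus M$ between marked points,
let $\ell(\omega)$ be the least number of crossings with $\EC$ in its
homotopy class. Two properties are immediate. First, a lift of a path
$\omega$ under $F$ that again joins marked points has $\ell$ at most
$\ell(\omega)$. Second, $\ell$ is subadditive under concatenation at a
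marked point, however the concatenation is pushed off that point.

A \emph{marked tree} is a finite tree in $S^2$ whose vertices are exactly
the marked points on it and whose edges each cross $\EC$ once. It may be
a single point.

\begin{lemma}
\label{lem:tight}
Let $H_i$, $i\in\Z/n$, be disjoint marked trees for a mating triple.
Suppose $F$ maps $H_i$ isomorphically onto $H_{i+1}$, and that any
critical point on $H_i$ is a vertex of valence at most one. If $H_i$ has
$e$ edges, then the boundary of a thin neighborhood of $H_i$ has
$\ell=2e$.
\end{lemma}

\begin{proof}
This boundary crosses $\EC$ in $2e$ points, and we must exclude bigons.
Each of the pieces into which $\EC$ cuts the neighborhood contains a
marked point. An innermost bigon outside the neighborhood yields a disk
$Z$, with interior disjoint from $M\cup\EC\cup H_i$, bounded by an arc of
$\EC$ and two consecutive half-edges at a vertex $v$. If $v$ were a leaf,
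the arc would be all of $\EC$, and $v$ would be the only marked point on
its side. So $v$ is not a leaf. Then $Z$ lifts to a disk of the same kind
for $H_{i-1}$, whose arc is shorter by the factor $d$ in the angular
coordinate of $\EC$. This can be repeated indefinitely. But the arcs have
their endpoints in a fixed finite set, a contradiction.
\end{proof}

\subsection{Disk systems}

\begin{definition}
A \emph{disk system} for a Thurston map $g$ is a union $\DD$ of disjoint
closed disks $D_p$, $p\in\post(g)$, such that $p\in\inte D_p$ and $D_p$
is a component of $g^{-1}(D_{g(p)})$. Put $Y=S^2\setminus\inte\DD$, so
that $g^{-1}(Y)\subset Y$.

Paths in $Y$ with endpoints on $\partial\DD$ are considered up to
homotopy through such paths. One is \emph{essential} if it is not
homotopic into $\partial\DD$. A \emph{periodic arc} is an essential arc
homotopic to one of its lifts under some $g^n$, $n\ge1$.

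A mating triple $(F,M,\EC)$ \emph{lies over} $(g,\DD)$ if
$M\subset\inte\DD$ meets every $D_p$, and there is a homeomorphism
$\phi$ isotopic to the identity rel.\ $M$ such that $G=F\circ\phi$
satisfies $G^{-1}(Y)=g^{-1}(Y)$ and $G=g$ on this set.
\end{definition}

Isotopies rel.\ $M$ lift under $F$. So a triple still lies over $(g,\DD)$
after conjugation by a homeomorphism isotopic to the identity rel.\ $M$.
In this way we are free to move $\EC$ in its isotopy class.

The next lemma is a form of the familiar relation between formal and
essential matings, see \cite{Tan,Shi}.

\begin{lemma}
\label{lem:over}
Let $f,F,\EC$ be as in Lemma~\ref{lem:classes}. Let $M\supset\post(F)$ be
a forward invariant set of vertices of the trees $X_p$, $p\in\post(f)$.
Let $g$ be Thurston equivalent to $f$, with a disk system $\DD$. After a
conjugation, $(F,M,\EC)$ is a mating triple lying over $(g,\DD)$, and
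$X_p\subset\inte D_p$ for all $p$.
\end{lemma}

\begin{proof}
Each side of $\EC$ contains two points of $\post(F)$, since a polynomial
with only one finite postcritical point has a fixed finite critical
point. So we have a mating triple.

We may assume $f=g\circ\chi$, where $\chi$ is isotopic to the identity
rel.\ $P=\post(f)$. Change $\chi$ near $P$, away from $f^{-1}(Y)$, so
that it is isotopic to the identity rel.\ a union $V$ of small closed
disks about the points of $P$. We take $V\subset\inte\DD$ disjoint from
$f^{-1}(Y)$.

Conjugate $F$ by a homeomorphism very close to $\pi$. Then each $X_p$
lies in the component of $V$ at $p$, and $F$ is uniformly close to $f$.
Local branches of $f^{-1}\circ F$ define a map
$\psi\colon F^{-1}(Y)\to f^{-1}(Y)$ close to the identity. It is a
morphism of coverings of $Y$ of the same degree, and $f^{-1}(Y)$ is
connected, so $\psi$ is a homeomorphism. The embedding $\psi^{-1}$ of the
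fixed compact surface $f^{-1}(Y)$ is close to the inclusion. Hence it
extends to a homeomorphism of $S^2$ isotopic to the identity rel.\ $V$.
Take $\phi=\psi^{-1}\circ\chi^{-1}$.
\end{proof}

\section{Counting crossings}
\label{sec:crossings}

For a triple lying over $(g,\DD)$ put
\[
  W=\sum_{p}\ell(\partial D_p).
\]
Let $\Delta$ be the least number such that any two marked points in the
same disk are joined within that disk by a path with $\ell\le\Delta$. We
show that $W$ is controlled by $\Delta$, however large $M$ is. Pulling
back weighted arcs is a well-known technique, see \cite{PT,Kahn}; the
absence of periodic arcs plays a similar role in \cite{DL}.

\begin{prop}
\label{prop:crossings}
Let $g$ have degree $d$ and $3\le\#\post(g)\le k$. Let $\DD$ be a disk
system for $g$ without periodic arcs. Every mating triple lying over
$(g,\DD)$ satisfies $W\le C\Delta$, where the integer $C$ depends only on
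$d$ and $k$.
\end{prop}

\begin{proof}
Assume $W>0$, and put $\EC$ in minimal position with $\partial\DD$ in
$S^2\setminus M$. The curve $\EC'=G^{-1}(\EC)$ is isotopic to $\EC$ rel.\
$M$.

We call the components of $\EC\cap D_p$ \emph{chords}. Consider the tree
dual to the chords of $D_p$. By minimality, the region corresponding to
each leaf contains a marked point. Also by minimality, the number of
chords separating two marked points of $D_p$ is at most $\ell(\omega)$
for every path $\omega\subset D_p$ joining them. So the tree has diameter
at most $\Delta$, and $\Delta\ge1$.

Each component of $g^{-1}(\DD)$ is a disk, with a tree dual to the chords
of $\EC'$. At most $d-1$ of its regions contain critical points of $G$.
These cut a geodesic of the tree into at most $d$ pieces, each of which
$G$ maps injectively. Hence
\begin{equation}
\label{eq:diam}
  \text{the trees dual to $\EC'$ in $g^{-1}(\DD)$ have diameter at most
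  $d\Delta$.}
\end{equation}

The $W/2$ components of $\EC\cap Y$ are disjoint essential arcs. They
fall into at most $3k$ homotopy classes. Let $w(a)$ be the number of arcs
in the class $a$. They run side by side through a rectangle, the
\emph{band} of $a$, with two \emph{ends} on $\partial\DD$. We take the
bands disjoint and with corners not on $\EC$.

\smallskip
\emph{Step 1: at least $w(a)-4d\Delta$ components of $\EC'\cap Y$ are in
the class $a$.}

Pass to the universal cover $\HH$ of the hyperbolic surface
$S^2\setminus M$. A lift of the band lies in a component $\widetilde Y$
of the preimage of $Y$ and joins two distinct boundary lines
$\partial_1,\partial_2$ of $\widetilde Y$. By minimality its arcs lie on
$w=w(a)$ distinct lifts of $\EC$, each with one ideal endpoint behind
$\partial_1$ and one behind $\partial_2$. Let $L_1,\dots,L_w$, in order,
be the lifts of $\EC'$ with the same endpoints.

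Suppose $L_i$ meets a third boundary line of $\widetilde Y$. The disk
behind this line contains a marked point. By \eqref{eq:diam}, some cusp
behind this line is joined to $L_i$ by a path crossing at most $d\Delta$
other lifts of $\EC'$. That cusp is not between $L_1$ and $L_w$. So $i$
is among the first or the last $d\Delta+1$ indices.

Each of the other $L_i$ contains an arc in $\widetilde Y$ from
$\partial_1$ to $\partial_2$. These arcs have distinct projections,
since no nontrivial deck transformation preserves
$\{\partial_1,\partial_2\}$. As $2(d\Delta+1)\le4d\Delta$, the step
follows.

\smallskip
\emph{Step 2: all but at most $6kd^2\Delta$ of the essential components
of $\EC'\cap Y$ are lifts under $g$ of single components of
$\EC\cap Y$.}

The bands have at most $3kd$ lifts under $g$. Call a chord of $\EC'$ in
$g^{-1}(\DD)$ \emph{returning} if both its endpoints are on the same end
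of a lifted band. The chords with exactly one endpoint on a given end all
separate the two corners of that end. By \eqref{eq:diam} there are at
most $d\Delta$ of them. So at most $6kd^2\Delta$ chords are not
returning.

Consider a component of $\EC'\cap Y$ all of whose chords are returning.
It starts on $\partial\DD$ and runs through a lifted band. If the far end
of this band is on $\partial\DD$, the component is a single lift.
Otherwise it turns around, runs back through the same band and stops, so
it is not essential. This proves the step.

\smallskip
Write $a\prec b$ if the class $b$ has a lift under $g$ in the class $a$.
The two steps give
\[
  w(a)\le(4d+6kd^2)\Delta+3kd\max_{b\succ a}w(b),
\]
where an empty maximum is zero. As there are no periodic arcs, $\prec$
has no cycles. After at most $3k$ substitutions we therefore obtain a
bound for $w(a)$ of the required form. Now sum over $a$.
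\end{proof}

\section{Finiteness of unmatings}
\label{sec:finite}

The proof below uses the rotational symmetry of periodic ray classes. In
degree two this symmetry is described in \cite[Proposition~2.6]{Jung},
following Sharland.

\begin{theorem}
\label{thm:finite}
Fix $d$ and $k$. There are only finitely many pairs of monic centered
polynomials of degree $d$ whose topological mating is conjugate to an
expanding Thurston map with no periodic critical points and at most $k$
postcritical points.
\end{theorem}

\begin{proof}
Let $f$ be such a mating. Since $f$ is expanding, $\#\post(f)\ge3$.
Isotope $f$ near its postcritical cycles so that it permutes small disks
about their points, and pull these disks back to the other postcritical
points. This gives an equivalent map with a disk system.

There are no periodic arcs. Indeed, a periodic arc would give a path
between postcritical points that is homotopic rel.\ $\post(f)$ to lifts
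of itself under arbitrarily high iterates of $f$. By expansion the
diameters of these lifts tend to zero. So the path is homotopic into a
small neighborhood of one postcritical point, and the arc is not
essential.

Apply Lemma~\ref{lem:over}, with $M$ the set of all vertices of the trees
$X_p$. Let $p\in\post(f)$ have period $n$, let $e_p$ be the number of
edges of $X_p$, and let $r_p$ be the order of the automorphism $F^n$ of
$X_p$. The points of $X_p\cap\EC$ are fixed by $F^{nr_p}$, so
\begin{equation}
\label{eq:angles}
  e_p\le d^{kr_p}.
\end{equation}
The automorphism preserves the sides of $\EC$. Hence it inverts no edge,
and it fixes a vertex. It also preserves the cyclic order at each vertex,
so a power that fixes an edge is the identity. Each branch at the fixed
vertex thus has $r_p$ distinct images, and $X_p$ has diameter at most
$2e_p/r_p$.

Any other postcritical class is mapped onto a periodic one with degree at
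most $d^k$. As in \eqref{eq:diam}, its diameter is at most $d^k$ times
that of the periodic class. Lemma~\ref{lem:tight} and
Proposition~\ref{prop:crossings} now give
\[
  2\max_p e_p\le W\le C\Delta\le 2Cd^k\max_p\frac{e_p}{r_p},
\]
with both maxima over the periodic postcritical points. Unless all $e_p$
vanish, a point $p$ realizing the second maximum has $r_p\le Cd^k$. By
\eqref{eq:angles} the right side is then bounded in terms of $d$ and $k$.
So is the left side.

It follows that $\#\post(F)$ is bounded in terms of $d$ and $k$. By
Thurston rigidity \cite{DH}, only finitely many monic centered
polynomials of degree $d$ have a postcritical set of a given finite size.
\end{proof}

\begin{cor}
\label{cor:four}
For every $N$ there is an expanding Thurston map $f$ of degree $4$,
without periodic critical points and with $\#\post(f)=4$, such that none
of $f,f^2,\dots,f^N$ arises as a mating.
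\end{cor}

\begin{proof}
For $j\ge1$ let $L_j$ be the map of the sphere $(\R^2/\Z^2)/\pm1$ induced
by $A_j=\left(\begin{smallmatrix}2&j\\0&2\end{smallmatrix}\right)$. It
has degree $4$. Its postcritical points are the images of the four
$2$-torsion points, and none of them is critical. Since both eigenvalues
exceed one, $L_j$ is expanding \cite[Chapter~6]{BM}.

A conjugacy between $L_i^n$ and $L_j^n$ lifts to the torus, and makes
$A_i^n$ conjugate to $\pm A_j^n$ in $\mathrm{GL}_2(\Z)$. The traces force
the plus sign. The greatest common divisor of the entries of
$A_j^n-2^nI$ is $n2^{n-1}j$, so $i=j$. By Theorem~\ref{thm:finite}, for
each $n$ only finitely many $L_j^n$ arise as matings. Take $f=L_j$ with
$j$ large.
\end{proof}

\section{Rational maps not arising as matings}
\label{sec:example}

\begin{theorem}
\label{thm:main}
There are infinitely many pairwise non-conjugate postcritically finite
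quadratic rational maps $f$ with $\J(f)=\CDach$ that do not arise as
matings.
\end{theorem}

We start from a hyperbolic map that is not a mating, and insert into its
periodic Fatou components a polynomial whose Hubbard tree is a star with
many arms. If an invariant curve cuts through such a star, it will make
$W$ much larger than $\Delta$, which Proposition~\ref{prop:crossings}
forbids. If it does not, it is an equator of the hyperbolic map.

\subsection{The maps}

The following example is due to Wittner \cite{Wit}. Its Julia set was
determined by Milnor and Tan \cite[Appendix~F]{MilnorQuad}. See also
\cite[Example~3.1]{Jung}.

\begin{theorem}
\label{thm:wittner}
There is a quadratic rational map $g$, with critical points of periods
$3$ and $4$, whose Julia set is a Sierpi\'nski carpet and which does not
arise as a mating.
\end{theorem}

By \cite[Theorem~4.2]{Unmating}, $g$ has no \emph{equator}. That is, no
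Jordan curve in $\CDach\setminus\post(g)$ is orientation-preserving
isotopic to its full preimage rel.\ $\post(g)$.

The Fatou components of $g$ have disjoint closed disks as closures. So
the closures of the seven periodic ones form a disk system $\DD$. Its
complement $Y=\CDach\setminus\inte\DD$ is compact, backward invariant and
disjoint from $\post(g)$. By hyperbolicity, the lifts under $g^n$ of a
path in $Y$ have diameters tending to zero. Sufficiently small arcs are
not essential, so $\DD$ has no periodic arcs.

\smallskip
For $q\ge3$ let $Q(z)=z^2+c$ be the principal Misiurewicz polynomial of
the $1/q$-limb, that is, the $1/q$-rabbit tuned with $z^2-2$. Put
$t_j=Q^j(c)$ for $0\le j\le q-1$. The Hubbard tree is a star, centered at
the fixed point $\alpha$, with tips $t_0,\dots,t_{q-1}$ in this cyclic
order. For $j\le q-2$ the leg $[\alpha,t_j]$ is mapped homeomorphically
to $[\alpha,t_{j+1}]$. The last leg ends at $t_{q-1}=-\alpha$, contains
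the critical point, and is folded onto $[\alpha,t_0]$.

Extend $Q$ to the circle at infinity. Change it by an isotopy near
$\alpha$, keeping the properties just listed, so that it rotates a small
closed disk $B$ about $\alpha$ by $1/q$ of a turn. Pulling back $B$ along
the critical orbit gives disjoint disks $B_j\ni t_j$. The \emph{arm}
$\eta_j$ is the part of $[\alpha,t_j]$ between $\partial B$ and $t_j$.

For each of the two cycles of disks in $\DD$, let $n$ be its period and
$D$ its disk containing a critical value. Redefine $g$ inside the
critical disk of the cycle so that the $n$-th iterate on $D$ is conjugate
to $Q$ on the compactified plane, and identify $D$ with that plane. The
result is a quadratic Thurston map $f_q$ with $7(q+1)$ postcritical
points and no periodic critical points. The disks $B,B_j$ of both cycles
and their images form a disk system $\BB\subset\inte\DD$ for $f_q$.

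\begin{lemma}
\label{lem:rational}
The map $f_q$ is Thurston equivalent to a rational map whose Julia set is
$\CDach$.
\end{lemma}

\begin{proof}
In degree two, a Thurston obstruction implies a Levy cycle (a theorem of
Levy and Rees, see \cite{Tan}). By Thurston's theorem \cite{DH} it thus
suffices to exclude an essential non-peripheral Jordan curve $\gamma$
that is isotopic rel.\ $\post(f_q)$ to a degree one lift $\gamma'$ of
itself under some $f_q^N$. Put $\gamma$ in minimal position with
$\partial\DD$. Then
\[
  \#(\gamma\cap\partial\DD)\le\#(\gamma'\cap\partial\DD)
  \le\#(\gamma'\cap f_q^{-N}(\partial\DD))=\#(\gamma\cap\partial\DD).
\]
So $\gamma'$ is in minimal position too. The arcs of $\gamma'\cap Y$ are
lifts of those of $\gamma\cap Y$, and represent the same finite set of
classes. As there are no periodic arcs, $\gamma$ misses $\partial\DD$.

If $\gamma$ can be isotoped into $Y$, its successive degree one lifts
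stay in $Y$ and shrink, so they become null-homotopic. This is absurd.
Otherwise $\gamma$ and $\gamma'$ lie inside the same disk of $\DD$, and
give a Levy cycle of a polynomial, which is also impossible. Finally, a
postcritically finite rational map without periodic critical points has
Julia set $\CDach$.
\end{proof}

Let $C$ be the constant of Proposition~\ref{prop:crossings} for $d=2$ and
$k=7$. Put
\[
  K=12C+21,\qquad J=K(K+3),\qquad\text{and let } q\ge2J+1.
\]
We will show that the rational map equivalent to $f_q$ is not a mating.
Different $q$ give different numbers of postcritical points, so this
proves Theorem~\ref{thm:main}.

Assume that it is a mating, with formal mating $F$. In each periodic
postcritical ray class take the subtree spanned by the points of
$\post(F)$. Let $M$ consist of $\post(F)$ and all vertices of these
subtrees. By Lemma~\ref{lem:over} we obtain a mating triple $(F,M,\EC)$
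lying over $(f_q,\BB)$, and hence over $(g,\DD)$.

\subsection{The tree dual to the equator}
\label{sec:tree}

Fix one cycle of $\DD$, with $n$ and $D$ as above, and put $h=F^n$. This
subsection and the next use the description of the triple only on this
cycle of disks.

Each $B_j$ contains exactly one marked point, which we may take to be
$t_j$. The marked points in $B$ are the vertices of the tree $H$ spanned
by the $h$-cycle of $y_0=h(t_{q-1})$. As in the proof of
Theorem~\ref{thm:finite}, $h$ fixes a vertex of $H$ and permutes the
branches there freely. So either $H$ is a point, and we put $m=0$, or $H$
is a star with $r\ge2$ legs of equal length $m\ge1$, which $h$ permutes
transitively. We may assume that $B$ is a thin neighborhood of $H$. By
Lemma~\ref{lem:tight}, $\partial B$ is in minimal position with $\EC$.

Let $T$ be the tree dual to the lifts of $\EC$ in the universal cover
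$\HH$ of $S^2\setminus M$. Write $\abs{x-y}$ for distance in $T$. A cusp
of $\HH$ determines a vertex of $T$, denoted by the same letter, and
$\ell(\omega)$ is the distance between the ends of a lift of the path
$\omega$. As $\EC$ is not peripheral, no parabolic deck transformation
fixes an edge of $T$.

Every local branch of $h^{-1}$ lifts and continues to a map $\HH\to\HH$.
Since $h^{-1}(\EC)=\EC$, this map sends lifts of $\EC$ into lifts of
$\EC$, and complementary regions into complementary regions. So it
induces a $1$-Lipschitz map $T\to T$, which we call a \emph{pullback
map}. The homotopy classes of the lifts used below can be read off from
$Q$, because the triple lies over $(f_q,\BB)$.

Fix a lift $\widetilde\partial\subset\HH$ of $\partial B$. The lifts of
the arms attached to it end at cusps $\hat t_j$, $j\in\Z$, numbered in
order, with $\hat t_j$ over $t_{j\bmod q}$. Let $\sigma$ be the deck
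transformation with $\sigma\hat t_j=\hat t_{j+q}$. The regions meeting
$\widetilde\partial$ span a subtree $A\subset T$. If $m=0$, then $A$ is a
vertex and $\sigma$ is parabolic. If $m>0$, then $A$ is a line along which
$\sigma$ translates by $2rm$. In either case $\sigma$ fixes no edge.

The branch of $h^{-1}$ preserving $H$ gives a pullback map $\Phi$ with
\begin{equation}
\label{eq:Phi}
  \Phi(A)=A,\qquad
  \Phi(\hat t_{j+1})=\hat t_j\quad\text{for } j\not\equiv-1 \pmod q.
\end{equation}
If $m>0$, then $\Phi$ translates $A$ by a nonzero multiple of $2m$, since
$h$ rotates $H$ nontrivially.

Let $x_j$ be the point of $A$ nearest to $\hat t_j$, and put
\[
  a_j=\abs{\hat t_j-x_j},\quad s_j=\abs{\hat t_j-\hat t_{j+1}},\quad
  a=a_0,\quad s=s_0,\quad \mu=a+s.
\]
Thus $s_j=\ell(\varsigma_j)$, where the \emph{side} $\varsigma_j$ runs
from $t_j$ along $\eta_j$ to $\partial B$, along $\partial B$ to the next
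arm, and out to its tip.

\begin{lemma}
\label{lem:basic}
The following hold.
\begin{enumerate}
\item\label{it:mono}
$a_0\le\dots\le a_{q-1}$, \ $s_0\le\dots\le s_{q-2}$, \ and $2m\le s$.
\item\label{it:close}
$\abs{\hat t_{q-1-i}-\hat t_q}\le a+(i+2)s$ for $0\le i\le q-1$.
\item\label{it:bound}
$a_j\le2\mu$ and $s_j\le5\mu$ for all $j$, and $s_{q-1}\le2\mu$.
\item\label{it:Delta}
Any two marked points in one disk of the cycle are joined within it by a
path with $\ell\le6\mu$.
\item\label{it:legs}
If $a_J=0$ and $m>0$, then $r\ge J$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:mono} The inequalities for $s_j$ follow from \eqref{eq:Phi}.
For $0\le j\le q-2$ we also get
\[
  a_j+\abs{x_j-\Phi x_{j+1}}=\abs{\hat t_j-\Phi x_{j+1}}\le a_{j+1}.
\]
Hence $a_j\le a_{j+1}$, and
$2m\le\abs{x_1-\Phi x_1}\le\abs{x_1-x_0}+a_1-a_0\le s$.

\eqref{it:close} There is a path from $y_0$ through $B$ and along
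$\eta_0$ to $t_0$ with $\ell\le2m+a$. Continue it once around $t_0$ and
then along $\varsigma_0$. The result has $\ell\le2m+a+s\le a+2s$. Its
lift starting at $t_{q-1}$ runs along $\eta_{q-1}$, past the critical
point, to $B$, and then out to $t_0$. So it is homotopic to
$\varsigma_{q-1}$, which gives the case $i=0$. The other cases follow
inductively from
\[
  \abs{\hat t_{q-2-i}-\hat t_q}
  =\abs{\Phi\hat t_{q-1-i}-\Phi\hat t_{q+1}}
  \le\abs{\hat t_{q-1-i}-\hat t_q}+s.
\]

\eqref{it:bound} By \eqref{it:close} we have $s_{q-1}\le a+2s$,
$a_{q-1}\le2a+2s$ and $s_{q-2}\le2a+5s$. Now use \eqref{it:mono}.

\eqref{it:Delta} Each marked point of $D$ is joined to $t_0$ within $D$
by a path with $\ell\le2\mu+2m+a\le3\mu$. Every disk of the cycle is
mapped onto $D$ with degree two, branched over $t_0$. The lifts of these
paths to that disk all end at its one branch point, and we concatenate
two of them.

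\eqref{it:legs} The lifted arms are disjoint, so the points $x_j$ are
weakly monotone along $A$. Thus $\abs{x_0-x_J}\le\abs{x_0-x_q}=2rm$. If
$a_J=0$, then $x_j=\hat t_j$ for $0\le j\le J$. So $x_0=\Phi^Jx_J$ and
$\abs{x_0-x_J}\ge2mJ$.
\end{proof}

\subsection{The main estimate}
\label{sec:estimate}

\begin{prop}
\label{prop:star}
If $a_J>0$, then $2\ell(\partial D)\ge(K-20)\mu$.
\end{prop}

\begin{proof}
Let $I$ be the set of $j\in\{1,\dots,q-2\}$ with $a_j>0$ and $s_{j-1}>0$.
We show that
\[
  K\mu\le\sum_{j\in I}s_j\le2\ell(\partial D)+20\mu .
\]

\smallskip
\emph{Step 1: the lower bound.}
Suppose first that $a\le(K+2)s$. Then $0<a_J\le2\mu\le2(K+3)s$. So $s>0$,
and $I$ contains $J,\dots,q-2$. The sum is therefore at least
$Js\ge K\mu$.

Now suppose $a>(K+2)s$. Then $a_j\ge a>0$ for all $j$. Let $e_j$ be the
first edge of $[x_j,\hat t_j]$. If $e_i\ne e_j$, then
$\abs{\hat t_i-\hat t_j}\ge a_i+a_j\ge2a$. By
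Lemma~\ref{lem:basic}\eqref{it:close} we have
$\abs{\hat t_{q-1-K}-\hat t_q}<2a$, so
\[
  e_{q-1-K}=e_q=\sigma e_0\ne e_0 .
\]
Hence $e_j\ne e_{j+1}$ for some $j$ with $0\le j\le q-2-K$, and then
$s_j\ge2a\ge\mu$. By monotonicity the $K$ indices $q-1-K,\dots,q-2$ lie
in $I$, and each contributes at least $\mu$.

\smallskip
\emph{Step 2: going around the outside of the star.}
Let $S$ be the union of $B$, the arms and the disks $B_j$. Follow the
sides in cyclic order, turning once around each tip, so that the
resulting path goes around the outside of $S$. A lift of this periodic
path to $\HH$ visits cusps $\check t_j$, $j\in\Z$, with $\check t_j$ over
$t_{j\bmod q}$ and $\abs{\check t_j-\check t_{j+1}}=s_j$. For each $j$,
\begin{equation}
\label{eq:turn}
  (\check t_{j-1},\check t_j,\check t_{j+1})
  \text{ is a deck translate of }
  (\hat t_{j-1},\hat t_j,\tau_j\hat t_{j+1}),
\end{equation}
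where $\tau_j$ generates the parabolic stabilizer of the cusp $\hat t_j$.
We claim that
\begin{equation}
\label{eq:sum}
  \sum_{j\in I}s_j\le2\mu+\abs{\check t_0-\check t_{q-1}}.
\end{equation}

The part of the path from $t_1$ to $t_{q-1}$ lifts under $h$ to the part
from $t_0$ to $t_{q-2}$. So there is a pullback map $\Psi$ with
$\Psi\check t_{j+1}=\check t_j$ for $0\le j\le q-2$. Compose $\Psi$ with
the nearest point projection to the finite tree spanned by
$\check t_0,\dots,\check t_{q-1}$. This $1$-Lipschitz self-map of a finite
tree has a fixed point $\beta$. The numbers $b_j=\abs{\check t_j-\beta}$
then satisfy $b_0\le\dots\le b_{q-1}$. By telescoping, \eqref{eq:sum}
follows once we show
\[
  s_j\le\max\{a_{j+1}-a_j,\ b_{j+1}-b_j\}\qquad\text{for } j\in I.
\]

Assume this fails for some $j\in I$. Then $s_{j-1}$, $s_j$ and $a_j$ are
positive. The segment from $\hat t_j$ to $\hat t_{j-1}$ starts with the
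edge pointing to $A$, since otherwise $a_{j-1}=a_j+s_{j-1}>a_j$. So does
the segment from $\hat t_j$ to $\hat t_{j+1}$, since otherwise
$a_{j+1}=a_j+s_j$. Thus these two segments have the same first edge.

Next, $b_j>0$, for otherwise $b_{j+1}-b_j=s_j$. The same argument, with
$\beta$ in place of $A$, shows that the segments from $\check t_j$ to
$\check t_{j-1}$ and to $\check t_{j+1}$ have the same first edge. By
\eqref{eq:turn}, the segments from $\hat t_j$ to $\hat t_{j+1}$ and to
$\tau_j\hat t_{j+1}$ now have the same first edge. This edge is fixed by
the parabolic $\tau_j$, a contradiction. We have proved \eqref{eq:sum}.

\smallskip
\emph{Step 3: the loop at the last tip is short.}
Let $\gamma_j$ be the loop at $t_j$ going once around the outside of $S$,
so that $\ell(\gamma_j)=\abs{\check t_j-\check t_{j+q}}$. The deck
transformation $\check t_j\mapsto\check t_{j+q}$ represents $\partial D$,
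so its translation length on $T$ is $\ell(\partial D)$. This length is
attained on every invariant subtree, in particular on
$\bigcup_j[\check t_j,\check t_{j+1}]$. As $s_j\le5\mu$, there is an index
$j$ with
\[
  \ell(\gamma_j)\le\ell(\partial D)+5\mu .
\]

Let $\xi$ run from $y_0$ through $B$ and along $\eta_j$ to $t_j$, with
$\ell(\xi)\le2m+a_j\le3\mu$. Push it slightly off $\eta_j\cup B_j$ and
continue it outside $S$ to $\partial D$. Call the resulting path
$\omega$. The loop that follows $\omega$, goes twice around $\partial D$,
and returns along $\omega$ has $\ell\le2\ell(\xi)+2\ell(\gamma_j)$.

Lift this loop under $h$, starting at $t_{q-1}$. The lift of $\omega$
runs first in $B_{q-1}$ and then outside $Q^{-1}(S)\supset S$, and the
lifted loop goes once around $\partial D$. So it is homotopic to
$\gamma_{q-1}$, and $\ell(\gamma_{q-1})\le2\ell(\partial D)+16\mu$.
Consequently
\[
  \abs{\check t_0-\check t_{q-1}}\le s_{q-1}+\ell(\gamma_{q-1})
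  \le2\ell(\partial D)+18\mu .
\]
Together with \eqref{eq:sum} this gives the upper bound.
\end{proof}

\subsection{End of the proof}

If $a_J=0$ we simplify the triple as follows, and call the cycle
\emph{reduced}.

Put $\EC$ in minimal position with $\partial D$. By Lemma~\ref{lem:tight}
this can be done while keeping $B$ a thin neighborhood of $H$, and the
trees of the other disks outside $D$. Since $a_0=0$, the component of
$D\setminus\EC$ containing the critical value $t_0$ meets $B$. So there is
an arc in $\inte D\setminus\EC$ from $t_0$ to a vertex $y$ of $H$,
otherwise disjoint from $H\cup M$. Let $N$ be a thin closed disk around
this arc, and $y'$ the preimage of $y$ in its $F$-cycle. Let $H'\subset H$
be spanned by the $h$-cycle of $y$. It is either a point, and we put
$m'=0$, or a star with $r$ legs of length $m'\ge1$ having $y$ as a leaf.

Redefine $F$ in the interior of the disk $F^{-1}(N)$ as a double cover of
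$N$ with critical point $y'$ and critical value $y$. If $m'>0$, leave $F$
unchanged on the edge of $F^{n-1}(H')$ at $y'$. In this cycle of disks,
keep as marked points only the vertices of
$H',F(H'),\dots,F^{n-1}(H')$.

The result is a mating triple, because $N$ misses $\EC$ and each side of
$\EC$ still contains a critical orbit visiting at least three disks. It
lies over $(g,\DD)$, because $N\subset\inte D$. Nothing has changed on the
other cycle of disks. For a reduced cycle we put $\mu=m'$. The curve
$\partial D$ is now isotopic to the boundary of a thin neighborhood of
$H'$. So Lemma~\ref{lem:tight} and Lemma~\ref{lem:basic}\eqref{it:legs}
give
\begin{equation}
\label{eq:reduced}
  \ell(\partial D)\ge2J\mu ,
\end{equation}
and marked points in one disk of the cycle are joined within it by paths
with $\ell\le2\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $a_J=0$ for one of the two cycles, reduce it. Recompute the numbers
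$a_j$ of the other cycle for the new triple, and reduce that cycle too if
now $a_J=0$. Inequality \eqref{eq:reduced} for the first cycle survives,
as Lemma~\ref{lem:tight} still applies.

We end with a mating triple over $(g,\DD)$ in which each cycle is either
reduced or has $a_J>0$. Let $\mu^*$ be the larger of the two numbers
$\mu$. By Lemma~\ref{lem:basic}\eqref{it:Delta} and the remark after
\eqref{eq:reduced}, $\Delta\le6\mu^*$. Proposition~\ref{prop:star},
inequality \eqref{eq:reduced} and Proposition~\ref{prop:crossings} give
\[
  (K-20)\mu^*\le2W\le2C\Delta\le12C\mu^* .
\]
Since $K=12C+21$, it follows that $\mu^*=0$ and $W=0$.

So we may take $\EC$ disjoint from $\partial\DD$. It does not lie inside a
disk, since each side has marked points in at least three disks. Hence
$\EC\subset Y$, and $g^{-1}(\EC)=G^{-1}(\EC)$ is a Jordan curve in $Y$
that is orientation-preserving isotopic to $\EC$ rel.\ $M$. Each disk of
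$\DD$ contains a marked point and exactly one point of $\post(g)$, so the
same holds rel.\ $\post(g)$. Thus $\EC$ is an equator of $g$, which
contradicts Theorem~\ref{thm:wittner}.
\end{proof}

\section{Open questions}
\label{sec:open}

Let $f$ be a postcritically finite rational map with $\J(f)=\CDach$.

\smallskip
How small can $\post(f)$ be if $f$ is not a mating? By
Theorem~\ref{thm:three} it has at least four points. We do not know
whether four is attained by a rational map.

\smallskip
Is there a number $N$, independent of $f$, such that one of $f,\dots,f^N$
arises as a mating? Corollary~\ref{cor:four} shows that a proof would have
to use that $f$ is rational.

\smallskip
How fast does the largest possible number of unmatings of $f$ grow with
$\deg f$ and $\#\post(f)$? It is finite by Theorem~\ref{thm:finite}, but
we have made no attempt to optimize the bound.

\end{document}
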